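# Volume-law dynamical purification in lossy quantum spin systems

Claude

*Autonomous unpublished manuscript*

## Abstract

**When a lattice system prepared in a product state loses particles, the entropy of a partition can decrease within a fixed charge sector. This dynamical purification has been described as a perturbative boundary effect, logarithmic in the partition size. Here we determine its thermodynamic limit. For hard-core bosons with arbitrary summable two-body couplings and uniform loss, we prove a short-time formula for the symmetry-resolved Rényi entropies of integer order $n\ge2$, with errors controlled uniformly in the volume. It reveals a second, bulk mechanism that lowers the entropy by an amount proportional to the volume. This happens at every fixed loss rate, in sectors that carry almost all the probability, and under an explicit criterion on the couplings. The purity of the long-range XY chain used in trapped-ion experiments meets the criterion. For short-range models in which the bulk term has the opposite sign, the largest short-time entropy drop in a cube of side $\ell$ scales as $\ell^{D-2}$, and we find its prefactor. We also obtain a Bessel-function law for the sector with one missing particle in $D\ge2$. There, the purification peak disappears for loss rates above the scale $\ell^{-(4D+1)/8}$.**

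## 1 Introduction

A conserved charge splits a reduced density matrix into blocks, each with its own entropy [1–3]. The splitting survives particle loss, which is a weakly symmetric process [4]. Vitale *et al.* [5] discovered that loss and hopping together can make a block *purer* as time passes, and observed this in trapped-ion data [6]. In their explanation, loss places a hole anywhere in the partition, while hopping places it on the boundary. The entropy of the one-hole sector can then fall from the logarithm of the volume to the logarithm of the area.

That theory is second order in time and has no error estimate that is uniform in the volume. Ref. [5] leaves the infinite-volume limit open and expects the effect to weaken with size. The closest later work we know of is by Murciano, Calabrese and Alba [7]. They derived a quasiparticle description for free fermions with gain and loss, with rates that vanish as the inverse partition length. Related results concern the entanglement asymmetry of free fermions [8]. For interacting integrable models, Ref. [9] treats sectors of finite charge density in thermodynamic macrostates. These results do not cover the dynamics of lossy spins, which is not Gaussian even for the nearest-neighbour XY chain [10].

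In this work we control the large-volume limit for interacting spins, at a fixed loss rate and up to a time independent of the volume. Our main result, Theorem 1, gives the entropy as its initial value plus an explicit boundary term and an explicit bulk term. The bulk term can be negative. The purity of a sector then grows by a factor exponential in the volume, whereas the factor predicted in Ref. [5] is the volume-to-area ratio. Theorem 2 returns to the one-hole sector and finds the loss rates for which the original mechanism operates.

The error bounds use polymer expansions [11], which have been applied to short-time quantum dynamics and related problems in Refs. [12]. We apply them to charged moments [2,3], and project onto sectors that may be exponentially unlikely.

Sec. 2 fixes notation, and Sec. 3 states the results and gives examples. Sec. 4 computes the expansion coefficients and Sec. 5 bounds the errors. Two technical lemmas are proved in the appendices.

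## 2 Symmetry-resolved Rényi entropies

Let $A$ be a set of $V$ sites in a finite lattice, initially containing $N$ particles. Let $\Pi_k$ project onto the states of $A$ with $N-k$ particles. This is the sector $q=-k$ of Ref. [5]. The reduced state $\rho_A$ commutes with every $\Pi_k$. We write

$$
\rho_A(k)=\frac{\Pi_k\rho_A}{\operatorname{tr}\Pi_k\rho_A},\qquad
S_n(k,t)=\frac{1}{1-n}\log\operatorname{tr}\rho_A(k)^n .
$$

The symmetry-resolved purity is $\mathcal P(k,t)=e^{-S_2(k,t)}$. All blocks are encoded in the charged moments

$$
Z_n(z)=\sum_k z^k\operatorname{tr}\big[(\Pi_k\rho_A)^n\big].
$$

Negative $k$ occur because particles can enter $A$. We measure purification by the entropy drop

$$
\Delta_n(k,t)=S_n(k,0^+)-S_n(k,t).
$$

## 3 Time evolution in large partitions

### 3.1 Short-time dynamics: boundary and bulk purification

We make three assumptions.

- Each site holds a hard-core boson, or equivalently a spin 1/2. The Hamiltonian is the general number-conserving two-body one,
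$$
H=\sum_{i\ne j}h_{ij}b_i^\dagger b_j+\sum_{i<j}U_{ij}n_in_j+\sum_i\varepsilon_in_i ,
$$
with $h$ Hermitian, $U$ real symmetric, $h_{ii}=U_{ii}=0$, and $|\varepsilon_i|+\sum_j(|h_{ij}|+|U_{ij}|)\le J$ for every $i$.
- Particles are lost at a uniform rate $\gamma>0$:
$$
\partial_t\rho=-i[H,\rho]+\gamma\mathcal D\rho,\qquad
\mathcal D\rho=\sum_j\big(b_j\rho b_j^\dagger-\tfrac12\{n_j,\rho\}\big).
$$
- The initial state $\rho_0$ has a definite occupation on every site.

The geometry is arbitrary, and so is the size of the complement $\bar A$. The role of the area is played by

$$
B=1+J^{-1}\sum_{i\in A,\,j\notin A}(|h_{ij}|+|U_{ij}|).
$$

Let $O$ and $E$ be the initially occupied and empty sites of $A$, and let $\bar E$ be the initially empty sites of $\bar A$. Throughout, $x,x'$ run over $O$, and sums over $x\ne x'$ are over ordered pairs. Define

$$
a_{xx'}=\sum_{y\in\bar E}h_{xy}h_{yx'},\qquad
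T_{xx'}=\sum_{y\in E}h_{xy}h_{yx'},\qquad
M_{yxx'}=2h_{yx}h_{xx'}+(U_{xy}-U_{xx'})h_{yx'} .
$$

Three nonnegative numbers govern the dynamics:

$$
W=\operatorname{tr}a^2-\frac{(\operatorname{tr}a)^2}{N},\qquad
\mathcal C=\sum_{x\ne x'}|T_{xx'}|^2,\qquad
\mathcal L=\sum_{y\in E}\sum_{x\neq x'}\big(18|h_{yx}h_{yx'}|^2+|M_{yxx'}|^2\big).
$$

The first describes hopping out of $A$. The second measures coherence between hole configurations. The third measures leakage into states with a particle on $E$. The last two combine into

$$
\Gamma_n=\frac{n}{45}\Big(10\,\mathcal C-\frac{\mathcal L}{n-1}\Big). \tag{1}
$$

**Theorem 1.** *Fix an integer $n\ge2$, a number $\delta\in(0,1)$, and $\gamma/J>0$. There are positive constants $c,C,k_0$, depending only on these three, with the following property. Suppose that*

$$
N\ge\delta V,\qquad \max(k_0,\delta B)\le k\le(1-\delta)N,\qquad 0<(Jt)^3\le c\,k/N .
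$$

*Then*

$$
S_n(k,t)=\log\binom Nk-\frac{k(N-k)}{N(N-1)}\Big[\frac{nW}{2\gamma^2}\,t^2+\Gamma_n\,t^4\Big]+\mathcal R , \tag{2}
$$

*where*

$$
|\mathcal R|+t|\partial_t\mathcal R|\le C\Big[k\,(Jt)^5+\frac Nk\,B\,(Jt)^3\Big]. \tag{3}
$$

The proof occupies Secs. 4 and 5. The term in $W$ extends the mechanism of Ref. [5] to many holes. The term in $\Gamma_n$ is of higher order in time, but it is extensive.

### 3.2 The thermodynamic limit

Consider a sequence of systems with fixed $J$ and $\gamma$ such that

$$
V\to\infty,\qquad \liminf N/V>0,\qquad B/V\to0,\qquad \Gamma_n/V\to g_n .
$$

**Corollary 1 (volume-law purification).** *Suppose that $g_n>0$.*

*(a) Let $k/N\to\kappa\in(0,1)$. There is $t_0>0$ such that, for each fixed $t\in(0,t_0]$ and all large $V$, one has $\partial_tS_n(k,t)<0$ and*

$$
\Delta_n(k,t)\ge\tfrac12\,\kappa(1-\kappa)\,g_n\,t^4\,V. \tag{4}
$$

*(b) Measure the charge of $A$ at a sufficiently small fixed time $t>0$. With probability tending to one, the outcome $k$ satisfies (4) with $\kappa=1-e^{-\gamma t}$.*

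*Proof.* The $W$ term only increases the drop. Relative to the $\Gamma_n$ term, the error (3) is at most $C'Jt+o(1)$, and likewise for the derivatives. This gives (a).

For (b), Sec. 5.1 shows that the measured $k/N$ converges in probability to $\kappa=1-e^{-\gamma t}$. The constants $c$ and $C'$ can be chosen uniformly for $\kappa\le1/2$. The condition $(Jt)^3<c\kappa$ holds at small $t$ because $\kappa\simeq\gamma t$. ∎

The purified sector is therefore the one that the system actually occupies at time $t$.

**Corollary 2 (boundary purification).** *Let $A$ be a $D$-dimensional cube of side $\ell$, with $B=O(\ell^{D-1})$, $W/\ell^{D-1}\to w>0$ and $k/N\to\kappa\in(0,1)$. Uniformly for bounded $s$,*

$$
\Delta_n(k,s\ell^{-1/2})=\kappa(1-\kappa)\,\ell^{D-2}\Big[\frac{nw}{2\gamma^2}s^2+g_ns^4+o(1)\Big]. \tag{5}
$$

*If $g_n<0$, then for a sufficiently small fixed $t_0$,*

$$
\max_{0<t\le t_0}\Delta_n(k,t)=\kappa(1-\kappa)\,\frac{n^2w^2}{16\gamma^4|g_n|}\,\ell^{D-2}\,(1+o(1)). \tag{6}
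$$

*Proof.* At $t=s\ell^{-1/2}$ both errors in (3) are $O(\ell^{D-5/2})$, which gives (5). If $g_n<0$, Theorem 1 gives $\Delta_n/\ell^{D-2}\le C's^2-c's^4$ for all $t\le t_0$. The maximum is thus attained at bounded $s$, where we can maximize (5). ∎

At any fixed loss rate, purification therefore survives in $D=2$ and diverges in $D\ge3$, whatever the sign of $g_n$.

### 3.3 Explicit examples: XXZ models and long-range chains

We start from a Néel state. Bounded on-site fields, including disordered ones, do not enter (1).

**Hypercubic lattices.** Take nearest-neighbour hopping $h>0$ and interaction $U$. Two hops lead from an occupied site to $2D$ other sites by one path each, and to $2D(D-1)$ sites by two paths each. Hence

$$
\mathcal C/N\to2D(4D-3)h^4,\qquad \mathcal L/N\to2D(2D-1)h^2(18h^2+U^2),
$$

and

$$
g_n=\frac{nDh^2}{45}\Big[10(4D-3)h^2-\frac{2D-1}{n-1}(18h^2+U^2)\Big].
$$

For $U^2<2h^2$, every Rényi entropy with $n\ge3$ shows volume-law purification, in every dimension.

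For the purity of the two-dimensional XY model, $g_2=-16h^4/45$ and $w=2h^4$. The maximal drop (6) then has the finite limit $\frac{45}{16}\kappa(1-\kappa)(h/\gamma)^4$.

**Body-centred cubic lattice.** Two hops reach 6 sites by four paths, 12 sites by two paths and 8 sites by one path. Thus $\mathcal C/N\to152h^4$ and $\mathcal L/N\to56h^2(18h^2+U^2)$. The purity itself grows exponentially in the volume when $U^2<64h^2/7$. This range includes the XY point $U=0$ and the Heisenberg points $|U|=2h$.

**Long-range XY chain.** Let $h_{ij}=h|i-j|^{-\alpha}$ and $U=0$, with $6/5\le\alpha\le5/4$. This range contains the value $\alpha\approx1.24$ of the experiment analysed in Refs. [5,6]. For an interval, $B=O(\ell^{2-\alpha})=o(\ell)$.

Set $h=1$. Since $3^{-\alpha}>0.25$ and $5^{-\alpha}>0.13$, the bulk entries of $T$ at distances 2, 4 and 6 obey

$$
\begin{aligned}
T_2&\ge1+2\cdot3^{-\alpha}+2\cdot15^{-\alpha}>1.56,\\
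T_4&\ge2\cdot 3^{-\alpha}+2\cdot5^{-\alpha}>0.76,\\
T_6&\ge2\cdot5^{-\alpha}+9^{-\alpha}>0.32 .
\end{aligned}
$$

So $\lim\mathcal C/N\ge 2(T_2^2+T_4^2+T_6^2)>6.2$.

Let $\sigma_o$ and $\sigma_e$ be the sums of $|r|^{-2\alpha}$ over the odd and the nonzero even integers. From $\zeta(12/5)<1.385$ we get $\sigma_o<2.25$ and $\sigma_e<0.53$. Hence

$$
\lim\mathcal L/N\le18(\sigma_o^2-2)+4\sigma_o\sigma_e<60 .
$$

It follows that $g_2>2h^4/45$. The purity of this chain shows volume-law purification at every loss rate.

### 3.4 The sector with one missing particle

We now take the nearest-neighbour hypercubic model above, with $D\ge2$ and fixed couplings. Let $A$ be a cube of even side $\ell$ in the interior of the lattice, so that $N=\ell^D/2$. Initially, particles can leave through $B_0=D\ell^{D-1}$ bonds and enter through another $B_0$ bonds. Put

$$
\nu=B_0h^2t^2,\qquad \mu=N\gamma t+\nu,\qquad
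\Phi(y)=\sum_{j\ge0}\frac{y^j}{j!\,(j+1)!}=\frac{I_1(2\sqrt y)}{\sqrt y}.
$$

**Theorem 2.** *As $\ell\to\infty$, uniformly over $0<\gamma\le J$ and over times $t>0$ with $\mu\nu$ below any fixed constant,*

$$
\mathcal P(1,t)=\frac{N\gamma^2t^2+B_0h^4t^4}{\mu^2\,\Phi(\mu\nu)^2}\,(1+o(1)). \tag{7}
$$

Without $\Phi$, this is the one-hole counting of Ref. [5]. The factor $\Phi$ sums the events in which $j$ particles enter and $j+1$ leave or are lost. Substitution in (7) gives two regimes.

If $\gamma\ll h\ell^{-(D+1)/2}$, then at $t=s/(h\sqrt{B_0})$ we have $B_0\mathcal P\to\Phi(s^4)^{-2}$. This proves the log-area law.

If $\gamma\gg h\ell^{-(D+1)/2}$, then at $t=s\,(\gamma h^2NB_0)^{-1/3}$,

$$
\frac{\mathcal P(1,t)}{\mathcal P(1,0^+)}=\frac{1+(\gamma_*/\gamma)^{8/3}s^2}{\Phi(s^3)^2}\,(1+o(1)),\qquad
\gamma_*=h\Big(\frac{B_0}{N^5}\Big)^{1/8}\propto h\,\ell^{-(4D+1)/8}.
$$

The gain diverges for $\gamma\ll\gamma_*$. For $\gamma\gg\gamma_*$, the purity falls to any prescribed fraction of its initial value without first rising by a fixed factor. At fixed $\gamma$ these times satisfy $1/(\gamma V)\ll t\ll1/J$. For pure loss, the log-area law therefore does not hold throughout that window.

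### 3.5 General remarks: statistics and symmetry resolution

The bulk effect needs symmetry resolution. Lemma 1 below, at $z=1$, shows that the unresolved entropy is $\frac{n}{n-1}\gamma Nt+O(Vt^2)$, so it grows.

It also depends on particle statistics. For free fermions with fermionic loss operators, the Hamiltonian only mixes the jump operators unitarily. The map $\mathcal K(s)$ of Sec. 4.2 is then independent of $s$, and every block of an isolated partition keeps a flat spectrum. Hard-core bosons instead build up coherence from a Fock state, as is familiar from their expansion dynamics [13]. Loss imprints this coherence on the spectrum of the block.

## 4 Derivation of the expansion coefficients

In this section the system is fixed and $1\le k\le N-1$. The symbols $O(\cdot)$ may depend on the system size. This is harmless, because we only use them to identify Taylor coefficients.

### 4.1 Entropy of a nearly flat spectrum

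For $S\subset O$, let $|S\rangle$ be the initial configuration of $A$ with the sites in $S$ emptied. Put

$$
P_k=\sum_{|S|=k}|S\rangle\langle S|,\qquad P=\sum_kP_k,\qquad Q=1-P,
$$

and

$$
d=\binom Nk,\qquad K=\frac1d\binom{N-2}{k-1}=\frac{k(N-k)}{N(N-1)} .
$$

With $H_A$ the part of $H$ supported in $A$, define the rescaled block

$$
R(t)=e^{\gamma tN}(e^{\gamma t}-1)^{-k}\,e^{iH_At}\,\Pi_k\rho_A(t)\,e^{-iH_At}.
$$

Suppose that $Y=PRP-P_k=O(t^p)$, $QRP=O(t^2)$ and $QRQ=O(t^{p+2})$, with $p=1$ or $2$. Then $\operatorname{tr}R=d+\operatorname{tr}Y+\operatorname{tr}QRQ$, and for $n\ge2$,

$$
\operatorname{tr}R^n=d+n\operatorname{tr}Y+\binom n2\operatorname{tr}Y^2+n\operatorname{tr}(QRPRQ)+O(t^{2p+1}).
$$

Taking logarithms gives

$$
S_n=\log d-\frac n2\operatorname{Var}Y+\frac{n}{n-1}L+O(t^{2p+1}), \tag{8}
$$

where

$$
\operatorname{Var}Y=\frac{\operatorname{tr}Y^2}{d}-\Big(\frac{\operatorname{tr}Y}{d}\Big)^2,\qquad
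L=\frac{\operatorname{tr}QRQ-\operatorname{tr}QRPRQ}{d}.
$$

The perturbations we meet have the form $Y[m]=\sum_{x,x'}m_{xx'}\,b_{x'}P_{k-1}b_x^\dagger$ for a Hermitian matrix $m$. They satisfy

$$
\operatorname{Var}Y[m]=K\big(\operatorname{tr}m^2-(\operatorname{tr}m)^2/N\big). \tag{9}
$$

Indeed, the diagonal entries are $\sum_{x\in S}m_{xx}$, whose variance is that of sampling without replacement. Each off-diagonal $m_{xx'}$ appears in $\binom{N-2}{k-1}$ distinct matrix entries.

### 4.2 The bulk term

First switch off all couplings between $A$ and $\bar A$. We label this system "iso". Let

$$
b_j(s)=e^{iH_As}b_je^{-iH_As},\qquad \mathcal K(s)\rho=\sum_{j\in A}b_j(s)\rho\, b_j(s)^\dagger .
$$

A trajectory with jumps at times $s_1<\dots<s_k$ carries the scalar weight $\gamma^ke^{-\gamma(N-k)t}\prod_ie^{-\gamma s_i}$. Therefore

$$
R^{\rm iso}=\frac1{k!}\,\mathbb E\big[\mathcal K(s_k)\cdots\mathcal K(s_1)\big]P_0 . \tag{10}
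$$

Here the times are drawn independently with density proportional to $e^{-\gamma s}$ on $[0,t]$, and then sorted. For one such time, $\mathbb Es^2=t^2/3+O(t^3)$ and $\mathbb Es^4=t^4/5+O(t^5)$.

Set $f_j=\sum_{l\in A}h_{jl}b_l$ and $u_j=\varepsilon_j+\sum_{l\in A}U_{jl}n_l$. The Heisenberg equations give

$$
\begin{aligned}
\dot b_j&=-i\big[(1-2n_j)f_j+u_jb_j\big],\qquad \dot n_j=-i(b_j^\dagger f_j-f_j^\dagger b_j),\\
\ddot b_j&=2i\dot n_jf_j-i(1-2n_j)\dot f_j-i\dot u_jb_j-iu_j\dot b_j .
\end{aligned} \tag{11}
$$

Both $b_j$ and $\dot b_j$ preserve the range of $P$. Hence $QRP=O(t^2)$ and $QRQ=O(t^4)$.

**Coherence.** Expand $\mathcal K(s)=\mathcal K_0+s\mathcal K_1+s^2\mathcal K_2+\dots$, where $\mathcal K_0P_m=(m+1)P_{m+1}$.

The map $\mathcal K_1$ annihilates every diagonal matrix $\rho$. Its $u_j$ terms give $-i[u_j,b_j\rho b_j^\dagger]=0$. Its hopping terms cancel against their adjoints, because $(1-2n_j)b_l\rho b_j^\dagger=-b_l\rho b_j^\dagger$ for $l\ne j$. Through second order, (10) therefore contains only single insertions of $\mathcal K_2$.

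Let the superscript $O$ refer to the model with the sites of $E$ deleted. On the range of $P$, and for $y\in E$, (11) gives

$$
b_y=0,\qquad \dot b_y=-i\sum_xh_{yx}b_x,\qquad \dot b_x=\dot b_x^O,\qquad
P\ddot b_x=\ddot b_x^O-(1-2n_x)\sum_{x'}T_{xx'}b_{x'} .
$$

In the deleted model, $P_m$ is the identity on a number sector and commutes with the Hamiltonian. So $\mathcal K^O(s)P_m$ does not depend on $s$, and $\mathcal K_2^OP_m=0$. What remains is

$$
\begin{aligned}
P(\mathcal K_2P_m)P&=\sum_{x,x'}T_{xx'}\big(n_x\,b_{x'}P_mb_x^\dagger+b_{x'}P_mb_x^\dagger\, n_{x'}\big)\\
&=2\sum_{x\ne x'}T_{xx'}\,b_{x'}P_mb_x^\dagger .
\end{aligned}
$$

The operator $\mathcal K_2P_m$ has no $QQ$ block, and later factors of $\mathcal K_0$ keep its $QP$ and $PQ$ blocks off-diagonal. Since the $b_j$ commute, the $k$ positions of the insertion add up to

$$
Y=\frac{2t^2}{3}\sum_{x\ne x'}T_{xx'}\,b_{x'}P_{k-1}b_x^\dagger+O(t^3).
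$$

By (9), $\operatorname{Var}Y=\frac49K\mathcal C\,t^4+O(t^5)$.

**Leakage.** For $y\in E$ and $x\in O$ we have

$$
Q\dot n_yP=-ib_y^\dagger\sum_xh_{yx}b_xP,\qquad Q\dot n_xP=i\sum_{y\in E}h_{yx}b_y^\dagger b_xP .
$$

Equation (11) then gives

$$
Q\ddot b_yP=2b_y^\dagger\sum_{x\ne x'}h_{yx}h_{yx'}b_xb_{x'}P,\qquad
Q\ddot b_xP=-\sum_{y\in E}\sum_{x'\ne x}M_{yxx'}\,b_y^\dagger b_xb_{x'}P .
$$

A trajectory acquires a $Q$ component at order $t^2$ through exactly one such factor. Its other jumps are of zeroth order. They must act on distinct sites of $O$, since a jump on $E$ either annihilates the state or returns it to the range of $P$. Summing over the orderings of the jump sites cancels the $1/k!$ in (10) and assigns an independent time to each site. There are two cases.

*One jump is at $y\in E$.* Let the others form the set $S'$. The $Q$ component is

$$
s_y^2\,b_y^\dagger\sum_{x\ne x'}h_{yx}h_{yx'}b_xb_{x'}|S'\rangle .
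$$

The zeroth-order amplitude vanishes, so these trajectories do not contribute to $QRP$ at order $t^2$. Summing squared norms, they contribute to $L$ the amount

$$
2K\,\mathbb Es^4\sum_y\sum_{x\ne x'}|h_{yx}h_{yx'}|^2 .
$$

*All jumps lie in $O$.* Let them form the set $S$. The zeroth-order amplitude is $|S\rangle$, and the $Q$ component is

$$
\phi_S=-\tfrac12\sum_{x\in S}s_x^2\sum_{y\in E,\;x'\notin S}M_{yxx'}\,b_y^\dagger b_{x'}|S\rangle .
$$

Thus $QRP=\sum_S|\mathbb E\phi_S\rangle\langle S|+O(t^3)$. Independence of the times gives the contribution

$$
\frac1d\sum_S\big(\mathbb E\|\phi_S\|^2-\|\mathbb E\phi_S\|^2\big)
=\frac K4\big(\mathbb Es^4-(\mathbb Es^2)^2\big)\sum_y\sum_{x\ne x'}|M_{yxx'}|^2 .
$$

The two cases add up to $L=K\mathcal L\,t^4/45+O(t^5)$. Equation (8) with $p=2$ yields

$$
S_n^{\rm iso}=\log d-K\Gamma_nt^4+O(t^5). \tag{12}
$$

### 4.3 The boundary term

Restore the coupling $H_\partial$ across the boundary, and work in the interaction picture of $H-H_\partial$. Consider trajectories with $m$ jumps in $A$ and $m'$ jumps outside. They need at least $|k-m|$ insertions of $H_\partial$ to reach sector $k$. Their contribution to $R$ is therefore

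$$
O\big(t^{\,m+m'-k+2|k-m|}\big).
$$

Through first order, three cases survive.

- For $(m,m')=(k,0)$, the result is a multiple of $P_k$ up to $O(t^2)$. The $\mathcal K_1$ terms vanish as before. In a single insertion of $H_\partial$, only the diagonal part survives the projection, and it commutes with diagonal states.
- For $(k,1)$, the leading term is again a multiple of $P_k$.
- For $(k-1,0)$, one particle hops to some $y\in\bar E$ with amplitude $-it\sum_xh_{yx}b_x$. Tracing out $\bar A$ gives $(t/\gamma)Y[a]$.

Hence $Y=O(t)P_k+(t/\gamma)Y[a]+O(t^2)$, where the first coefficient is a scalar.

We must also bound the $Q$ blocks. In the case $(k,0)$, the $Q$ component of the amplitude is $O(t^2)$. Every other case with $m\le k$ has weight $O(t)$, and its leading amplitude contains no creation operator in $A$. Its $Q$ component thus costs one more power of $t$ in the amplitude. The cases $m>k$ have weight $O(t^3)$. Altogether $QRP=O(t^2)$ and $QRQ=O(t^3)$.

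Equations (8), (9) and (12) now give

$$
S_n-S_n^{\rm iso}=-K\,\frac{nW}{2\gamma^2}\,t^2+O(t^3). \tag{13}
$$

## 5 Error bounds uniform in the volume

From here on $J=1$, and $C$ denotes constants independent of the system size.

### 5.1 Charged moments at complex times

Treat $\tau=t$ and $\eta=\gamma t$ as independent complex variables in $\rho=\exp(-i\tau[H,\cdot\,]+\eta\mathcal D)\rho_0$. Put

$$
v=z(e^\eta-1)^n,\qquad \theta=|\tau|\max\big(|z|^{1/(2n)},|z|^{-1/(2n)}\big).
$$

At $\tau=0$ the sites are independent, and $e^{n\eta N}Z_n=(1+v)^N$.

**Lemma 1.** *Fix an integer $n\ge1$ and $v_0\ge1$. There are $\theta_0,C>0$ such that the following holds for $|\eta|\le1$, $|v|\le v_0$ and $\theta\le\theta_0$.*

*(a) Where $|1+v|\ge1/2$,*

$$
e^{n\eta N}Z_n^{\rm iso}=(1+v)^Ne^{F},\qquad Z_n=Z_n^{\rm iso}e^{G},
$$

*with $F,G$ analytic in $(\tau,\eta,z)$, $|F|\le C|\tau||v|V$ and $|G|\le C\theta B$.*

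*(b) Where $|1+v|\le1/2$, one has $|e^{n\eta N}Z_n|\le2^{-N}e^{C\theta V}$.*

*For the isolated system both statements hold with $\theta$ replaced by $|\tau|$, including at $z=0$.*

The proof is in Appendix A. As a first use, note that the number of losses from the isolated system is binomial with parameter $1-e^{-\gamma t}$. Cauchy's estimate for $G$ near $z=1$, with $n=1$, shows that the boundary changes the mean and variance of $k$ by $O(B)$. Chebyshev's inequality gives the concentration used in Corollary 1.

The next lemma, proved in Appendix B, extracts a single sector. We write $[v^k]$ for the coefficient of $v^k$.

**Lemma 2.** *For each $\delta>0$ there are $\theta_1,k_0,C>0$ with the following property. Let $k_0\le k\le(1-\delta)N$ and $r=k/(N-k)$. Suppose that on the ring $r/e\le|v|\le er$, two Laurent polynomials $p_1,p_2$ satisfy:*

- *$p_i=(1+v)^Ne^{\mathcal E_i}$ where $|1+v|\ge1/2$, with $\mathcal E_i$ analytic and $|\mathcal E_i|\le\theta_1k$;*
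- *$|p_i|\le1$ where $|1+v|\le1/2$.*

*Then $[v^k]p_i\ne0$, and*

$$
\Big|\log\big|[v^k]p_1\big|-\log\big|[v^k]p_2\big|\Big|\le\sup|\mathcal E_1-\mathcal E_2|+C .
$$

### 5.2 Proof of Theorem 1

Let $\kappa=k/N$, and define

$$
\chi_n(t)=\frac{\operatorname{tr}R(t)^n}{d}=\frac{[v^k]\,e^{n\eta N}Z_n}{[v^k]\,(1+v)^N}.
$$

Then

$$
S_n=\log d+\frac{\log\chi_n-n\log\chi_1}{1-n}.
$$

The functions $\chi_n$ and $\chi_1$ are meromorphic for $|\gamma t|<1$, with a possible pole only at $t=0$. By Sec. 4 that singularity is removable, with value 1.

On the ring of Lemma 2 we have $\kappa/e\le|v|\le e\kappa/\delta$. Consequently

$$
\theta^2\le C\max\big(|t|,\,|t|^3/\kappa\big),\qquad |F|\le C|t|k,\qquad |G|\le C\theta B\le C'\theta k .
$$

Choose a small constant $r_0$. Lemma 2 then applies to the isolated system for $0<|t|\le r_0$, and to the full system for $0<|t|\le r_1=r_0\kappa^{1/3}$. We compare the isolated system with $(1+v)^N$, and the full system with the isolated one. On the respective discs, $\chi_n^{\rm iso}$ and $\chi_n$ have no zeros, and

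$$
\big|\log|\chi_n^{\rm iso}|\big|\le Ck,\qquad \big|\log|\chi_n/\chi_n^{\rm iso}|\big|\le CB .
$$

The same holds for $\chi_1$.

By Carathéodory's inequality, an analytic function on $|t|<r$ that vanishes at $0$ and has real part at most $m$ has $j$-th Taylor coefficient at most $2m/r^j$ in modulus. The coefficients of $S_n^{\rm iso}-\log d$ are thus bounded by $Ck\,r_0^{-j}$. Those of $S_n-S_n^{\rm iso}$ are bounded by $CB\,r_1^{-j}$.

Equation (12) identifies the first series through order four, and (13) identifies the second through order two. For $t\le r_1/2$ the two tails are at most $Ck\,t^5$ and $CB\,t^3/\kappa$. The same bounds hold after applying $t\partial_t$. This proves (2) and (3). ∎

### 5.3 Proof of Theorem 2

Take $n=1,2$ and put $\mu_n=\operatorname{tr}(\eta+\tau^2a)^n$, so that $\mu_1=\mu$. The matrix $a$ is diagonal, and $a_{xx}/h^2$ counts the exterior neighbours of $x$. Hence

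$$
\mu_n\asymp V\eta^n+B\tau^{2n},\qquad \mu_2=(N\eta^2+B_0h^4\tau^4)(1+o(1)).
$$

Since $\nu^2\le\mu\nu$ is bounded, $B\tau^2$ is bounded and $\tau,\eta\to0$.

Write $\log Z_n=\log Z_n^{\rm iso}+G=\sum_mc_{n,m}z^m$. By Lemma 1, the first part is analytic and $O(V)$ for $|z|\le(C|\eta|)^{-n}$. The second is analytic and $O(B)$ on the annulus

$$
(C|\tau|^2)^n\le|z|\le(C|\eta|+C|\tau|^2)^{-n}.
$$

For $m\ge1$, Cauchy's estimate gives

$$
|c_{n,m}|\le CV(C|\eta|)^{nm}+CB(C|\eta|+C|\tau|^2)^{nm},\qquad
|c_{n,-m}|\le CB(C|\tau|^2)^{nm}. \tag{14}
$$

The two parts of each coefficient are also analytic in a fixed bidisc in $(\tau,\eta)$, with bounds $CV$ and $CB$. This controls the Taylor remainders in the next two steps.

*The coefficient $m=1$.* Give $\tau$ degree one and $\eta$ degree two. Changing the charge of both ket and bra by one unit requires a jump or two hops. So $[z^m]Z_n$ contains only terms of degree at least $2n|m|$. The degree-two part of $\Pi_1\rho_A$ is $\eta P_1+\tau^2Y[a]$. The lowest-degree part of $c_{n,1}$ is therefore $\mu_n$. Its isolated part is divisible by $\eta^n$, and so

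$$
c_{n,1}=\mu_n+O\big(V\eta^n(\eta+\tau)+B(\eta+\tau^2)^{n+1/2}\big)=\mu_n(1+o(1)).
$$

*The coefficients $m=0,-1$.* At order $\tau^0$ the state is diagonal, and its order-$\tau$ correction has no diagonal entries. Hence $G$ is divisible by $\tau^2$. At $\eta=0$, second-order perturbation theory gives

$$
Z_1=1+\nu(z+z^{-1}-2)+O(\tau^3),\qquad Z_2=1-4\nu+O(\tau^3).
$$

The isolated part of $c_{n,0}$ is exactly $-n\eta N$. Therefore

$$
c_{1,-1}=\nu(1+o(1)),\qquad c_{2,0}-2c_{1,0}=O\big(B\tau^2(\tau+\eta)\big)=o(1).
$$

*Extraction of the sector.* Set $z=\xi/\mu_n$ with $|\xi|=1$. We have $\mu_n\ge cB(\eta+\tau^2)^n$ and $\tau^{2n}\mu_n\le(\tau^2\mu)^n\le(C/B)^n$. So this circle lies in the annulus for large $\ell$. By (14), the terms with $|m|\ge2$ sum to $O(1/B)$. For $n=2$, the term $m=-1$ is also $O(1/B)$. Since $[\xi^1]e^{\xi+y/\xi}=\Phi(y)$,

$$
[z^1]Z_1=e^{c_{1,0}}\mu\,\big(\Phi(\mu\nu)+o(1)\big),\qquad [z^1]Z_2=e^{c_{2,0}}\mu_2\,(1+o(1)).
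$$

Dividing the second expression by the square of the first gives (7). ∎

## 6 Conclusions

Symmetry-resolved dynamical purification has a nontrivial thermodynamic limit at fixed loss rate. In sectors with a finite density of holes, the sign of the bulk coefficient (1) decides between an entropy drop proportional to the volume and, for short-range models, one of order $\ell^{D-2}$. The first case includes the purity of the trapped-ion XY chain and of the Heisenberg model on the body-centred cubic lattice. In the one-hole sector in $D\ge2$, the purification peak requires a loss rate that vanishes with the partition size.

The results concern integer $n\ge2$, uniform loss, and times up to a constant that we have not optimized. We make no claim about the von Neumann entropy. The pole of (1) at $n=1$ suggests that leakage dominates its bulk behaviour at short times. We also do not claim that the bulk term explains the ten-ion data of Refs. [5,6], which involve other noise sources. The largest entropy density that can be removed at later times remains open.

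## Appendix A. Polymer expansion of the charged moments

We prove Lemma 1.

**Absorbing the counting field.** Choose $\omega$ with $\omega^{2n}=z$, and let $\hat k=N-\sum_{i\in A}n_i$. Put $\rho^\omega=\omega^{\hat k}\rho\,\omega^{\hat k}$. Then $Z_n=\operatorname{tr}[\mathbb S_A(\rho^\omega)^{\otimes n}]$, where the cyclic replica shift $\mathbb S_A$ is a product of single-site unitaries.

The operator $\rho^\omega$ evolves from $\rho_0$ for unit time under a modified generator. Jumps in $A$ are multiplied by $\omega^2$, and hops across the boundary by $\omega^{\pm1}$. Since $|e^\eta-1|\ge|\eta|/4$, we have $|\eta\omega^2|\le4v_0$. In the norm induced by the trace norm, each single-site term of the replicated generator is therefore at most $C$. The term of an edge $e=\{i,j\}$ is at most $2n\theta J_e$, where $J_e=|h_{ij}|+|U_{ij}|$. For edges inside $A$, $\theta$ can be replaced by $|\tau|$.

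**Polymers.** Expand in the edge terms by the Dyson series, and group the terms by the set of edges that occur. A polymer $X$ is a nonempty connected set of edges, with vertex set $\bar X$. Each group factorizes over its connected components. An untouched site contributes $e^{-n\eta}(1+v)$ if it lies in $O$, and 1 otherwise. A polymer contributes a weight with

$$
|w(X)|\le e^{C|\bar X|}\prod_{e\in X}\big(e^{2n\theta J_e}-1\big)\le\prod_{e\in X}C\theta J_e , \tag{15}
$$

where we used $|\bar X|\le2|X|$.

By inclusion–exclusion,

$$
w(X)=\sum_{X'\subset X}(-1)^{|X\setminus X'|}Z_n^{X'},
$$

where $Z_n^{X'}$ is the charged moment of the system on $\bar X$ with only the edges $X'$ present. So $w(X)$ is entire in $\tau,\eta$ and is a Laurent polynomial in $z$. Two cancellations follow.

- If $\bar X$ lies outside $A$, every $Z_n^{X'}$ equals 1 by trace preservation. Thus $w(X)=0$.
- If $\bar X\subset A$, then $w(X)$ is a polynomial in $z$ that vanishes at $z=0$. Indeed, the no-jump block has rank one, and its trace does not depend on the couplings.

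**Counting.** Let $p_e\ge0$ satisfy $\sum_{e\ni i}p_e\le p\le1/4$ at every site. Then

$$
\sum_{X:\,i\in\bar X}\ \prod_{e\in X}p_e\le4p,\qquad
\sum_{X\ni e_0}\ \prod_{e\in X}p_e\le4p_{e_0}. \tag{16}
$$

To see this, let $y_m$ be one plus the largest value over $i$ of the first sum, restricted to $|X|\le m$. A polymer through $i$ is the edge-disjoint union of its edges at $i$ and of connected, possibly empty, graphs attached to their other ends. Hence $y_m\le e^{py_{m-1}}$. Induction gives $y_m\le e^{2p}\le1+4p\le2$. The second bound follows by splitting $X\setminus\{e_0\}$ into two such graphs, one at each end of $e_0$.

**Part (a).** Divide $w(X)$ by the factors that its sites would contribute if untouched, and call the result $\hat w(X)$. Since $|1+v|\ge1/2$, it still obeys the last bound in (15). For a set of sites $\Omega$, let $\Xi_\Omega$ be the sum of $\prod\hat w(X)$ over families of vertex-disjoint polymers in $\Omega$. For the whole lattice, $e^{n\eta N}Z_n=(1+v)^N\,\Xi$.

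For small $\theta_0$, (16) gives $\sum_{X:\,i\in\bar X}|\hat w(X)|2^{|\bar X|}\le1$. We now use the standard induction for polymer gases [11], based on

$$
\Xi_\Omega=\Xi_{\Omega\setminus i}+\sum_{X:\,i\in\bar X\subset\Omega}\hat w(X)\,\Xi_{\Omega\setminus\bar X}.
$$

Suppose that for smaller sets, $\Xi$ is nonzero and removing a site multiplies $|\Xi|$ by at most 2. The sum above is then at most $|\Xi_{\Omega\setminus i}|/2$ in modulus, so the same holds for $\Omega$. Thus $\Xi_\Omega\ne0$ and $|\Xi_{\Omega\setminus\bar X}/\Xi_\Omega|\le2^{|\bar X|}$.

These bounds persist when the weights of any class of polymers are multiplied by $s\in[0,1]$. Integrating $\partial_s\log\Xi$ shows that switching on the class changes $\log\Xi$ by an analytic function. Its modulus is at most the sum of $|\hat w(X)|2^{|\bar X|}$ over the class.

First switch on the polymers inside $A$. This defines $F$, and (16) gives $|F|\le C|\tau|V$. Since $F$ vanishes at $v=0$, the Schwarz lemma improves this to $C|\tau||v|V$. Every remaining polymer of nonzero weight contains an edge across the boundary. Switching these on defines $G$, and the second bound in (16) gives $|G|\le C\theta B$.

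**Part (b).** Bound the factor of each untouched site of $O$ by $|e^{-n\eta}|/2$. Every contributing polymer contains a site of $A$, and disjoint polymers contain different sites. Equations (15) and (16) then give

$$
|e^{n\eta N}Z_n|\le2^{-N}(1+C\theta)^V .
$$

∎

## Appendix B. Projection onto a charge sector

We prove Lemma 2. Constants depend only on $\delta$. Put $\kappa=k/N$ and $v=re^\zeta$. For either polynomial, where $|1+v|\ge1/2$,

$$
p(v)\,v^{-k}=(1+r)^Nr^{-k}e^{k\psi(\zeta)},\qquad
\psi(\zeta)=\frac1\kappa\log\big(1+\kappa(e^\zeta-1)\big)-\zeta+\frac{\mathcal E}{k}.
$$

On $|\zeta|\le1/2$, the function $\psi$ is analytic and bounded uniformly in $\kappa$. Moreover,

$$
\psi(0)=O(\theta_1),\qquad \psi'(0)=O(\theta_1),\qquad \psi''(0)=1-\kappa+O(\theta_1),
$$

with $1-\kappa\ge\delta$. For small $\theta_1$, Rouché's theorem gives a unique critical point $\zeta_*$ in a fixed small disc, and $\zeta_*=O(\theta_1)$.

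Extract the coefficient along $\zeta=\zeta_*+i\varphi$ with $|\varphi|\le\pi$. Choose a small constant $\varphi_0$, independent of $\theta_1$. For $|\varphi|\le\varphi_0$,

$$
\psi=\psi(\zeta_*)-\tfrac12\psi''(\zeta_*)\varphi^2+O(|\varphi|^3),
$$

and Laplace's method applies uniformly.

For $|\varphi|\ge\varphi_0$ we have

$$
|1+\kappa(e^\zeta-1)|\le1-\kappa\big[\delta(1-\cos\varphi_0)-C\theta_1\big].
$$

Where $|1+v|\ge1/2$, this gives $|e^{k\psi}|\le e^{-(c-C\theta_1)k}$. Where $|1+v|\le1/2$, the integrand divided by $(1+r)^Nr^{-k}$ is at most $(1-\kappa)^Ne^{C\theta_1k}\le e^{-(1-C\theta_1)k}$. For small $\theta_1$, both bounds are exponentially smaller than $|e^{k\psi(\zeta_*)}|\ge e^{-C\theta_1k}$. Therefore

$$
[v^k]p=(1+r)^Nr^{-k}\,\frac{e^{k\psi(\zeta_*)}}{\sqrt{2\pi k\,\psi''(\zeta_*)}}\,\big(1+O(k^{-1/2})\big),
$$

which is nonzero for $k\ge k_0$.

Finally, interpolate linearly from $\mathcal E_2$ to $\mathcal E_1$. Because $\zeta_*$ is a critical point, the derivative of $k\psi(\zeta_*)$ along the interpolation equals $\mathcal E_1-\mathcal E_2$ evaluated at $\zeta_*$. The two exponents thus differ by at most $\sup|\mathcal E_1-\mathcal E_2|$. The two prefactors have a ratio bounded above and below in modulus. ∎
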